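\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,esint,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tail}{Tail}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Riesz potential estimates for the $H^{s,p}$-Laplacian]{Riesz potential estimates\\ for the $H^{s,p}$-Laplacian with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $p$-Laplace equation built on the Riesz fractional gradient,
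\[-\dv^s(|D^su|^{p-2}D^su)=\mu,\qquad 2-\tfrac sn<p<\infty,\quad s\in(0,1),\]
with a finite measure $\mu$. The pointwise bound of $|D^su|^{p-1}$ by the $s$-Riesz potential of $|\mu|$ is shown to hold above a threshold $s_*(n,p)<1$ and to fail below it. For $p>2$ both regimes occur. The threshold is the order of fractional differentiability of the flux that forces a very weak solution of the classical $p$-Laplace equation to be $p$-harmonic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the nonlocal nonlinear equation
\begin{equation}\label{eq:main}
-\dv^s\big(|D^su|^{p-2}D^su\big)=\mu\quad\text{in }\Omega,\qquad 2-\frac1n<p<\infty,\quad s\in(0,1).
\end{equation}
The set $\Omega\subset\rn$, $n\ge2$, is open, and $\mu$ is a finite signed measure. The Riesz fractional gradient is
\[
D^su(x):=c_{n,s}\int_{\rn}\frac{(u(x)-u(y))(x-y)}{|x-y|^{n+s+1}}\dd y=DI_{1-s}u(x),
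\]
where $I_\gamma=(-\Delta)^{-\gamma/2}$, and $-\dv^s$ is its adjoint. We ask whether \eqref{eq:main} can be solved for every measure, and whether $|D^su|^{p-1}$ is controlled pointwise by $I_s|\mu|$, as it is for $p=2$. The answer to the second question turns out to depend on $s$. Precise statements are in Sections~\ref{sec:results} and~\ref{sec:coro}.

\subsection{The $H^{s,p}$-Laplacian}
Variational problems involving $D^s$ were introduced by Shieh and Spector \cite{SS}. Their energy space is the Bessel potential space $H^{s,p}$. Up to a constant, $D^s$ is characterized by its behaviour under translations, rotations and dilations \cite{Sil}; see \cite{CS} for its calculus. Schikorra, Shieh and Spector \cite{SSS} proved $C^{s+\alpha}$-regularity for \eqref{eq:main} with $\mu=0$, after observing that $I_{1-s}u$ solves an inhomogeneous classical $p$-Laplace equation. Global Besov estimates for the Dirichlet problem were obtained recently in \cite{BDR}. These results concern data in the dual of the energy space. For $p\ne2$ and $sp<n$ we know of no existence theorem for general measures, or even for $L^1$ data, and of no pointwise potential bound.

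\subsection{Potential estimates and very weak solutions}
For $s=1$, solutions were constructed by Boccardo and Gallou\"et \cite{BG} and estimated pointwise by Kilpel\"ainen and Mal\'y \cite{KM}. Gradient bounds by Riesz potentials are due to Mingione \cite{Min}, Duzaar and Mingione \cite{DM}, and Kuusi and Mingione \cite{KuMi}. Fractional differentiability of the flux was proved in \cite{AKM}, and uniqueness and stability very recently in \cite{DKM}. There is a parallel theory for the fractional $p$-Laplacian of the Gagliardo energy, which is a different operator when $p\neq2$; see \cite{KMS}, and \cite{DKLN,LZ} for gradient estimates. These theories start by testing the equation with a truncation $T(u)$. For \eqref{eq:main} this step is unavailable, because $D^su\cdot D^sT(u)$ has no sign.

The obstruction is also visible in the local equation. If $\Omega=\rn$, then $v=I_{1-s}u$ formally solves $-\Delta_pv=(-\Delta)^{(1-s)/2}\mu$, that is,
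\begin{equation}\label{eq:div}
\dv A(Dv)=\dv F,\qquad A(z):=|z|^{p-2}z,
\end{equation}
with $|F|\lesssim I_s|\mu|$. For $sp<n$, in general $\dv F$ is not a measure and $F\notin L^{p'}_\loc$. Iwaniec \cite{Iw} conjectured that the $L^r$-estimates for \eqref{eq:div} persist for all $r>\max\{1,p-1\}$. Iwaniec and Sbordone \cite{IS} conjectured that, for $F=0$, distributional solutions in $W^{1,r}$ are $p$-harmonic in the same range. Both statements hold for $r$ close to $p$ \cite{IS,Lew}. They were disproved in general by Schikorra \cite{Sch} and by Colombo and Tione \cite{CT}, respectively. Transfer of fractional smoothness from $F$ to $A(Dv)$ was studied in \cite{BDW}, in spaces embedded in $L^{p'}$.

\subsection{Setting and results}\label{sec:results}
We fix $p>2-1/n$ and set
\[
s_0:=n\max\{2-p,0\}\in[0,1),\qquad \bar p:=\max\{1,p-1\}.
\]
We always take $s>s_0$. This is exactly the condition for local integrability of $|x|^{(s-n)/(p-1)}$, the size of $D^su$ that scaling dictates for a Dirac mass. Write
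\[
\cI_s^{|\mu|}(x_0,R):=\int_{B_R(x_0)}\frac{\mathrm{d}|\mu|(y)}{|y-x_0|^{n-s}},\qquad
\tail(u;x_0,R):=R^s\int_{\rn}\frac{|D^su(y)|^{p-1}}{(R+|y-x_0|)^{n+s}}\dd y.
\]
Solutions, and solutions obtained as limits of approximations (SOLA), are defined in Section~\ref{sec:sol}. A solution is \emph{admissible} if $A(D^su)\in W^{t,1}_\loc(\Omega)$ for all $t\in(0,s)$. This is the regularity of the fundamental solution when $p=2$.

\begin{theo}\label{theo:main}
There is a number $s_*=s_*(n,p)\in[s_0,1)$, equal to zero only for $p=2$, with the following properties.
\begin{enumerate}[(i)]
\item Let $s_*<s<1$. Then every SOLA to \eqref{eq:main} is admissible. If $u$ is an admissible solution, $B_R(x_0)\subset\Omega$ and $\cI^{|\mu|}_s(x_0,R)<\infty$, then $x_0$ is a Lebesgue point of $A(D^su)$ and, with $c=c(n,p,s)$,
\begin{equation}\label{est:main}
|A(D^su)(x_0)|\le c\,\cI_s^{|\mu|}(x_0,R)+c\tail(u;x_0,R).
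\end{equation}
\item Let $s_0<s<s_*$. Then there is no constant $c$ for which \eqref{est:main} holds almost everywhere for all admissible solutions, even if one assumes $D^su\in L^p(\rn)\cap L^\infty(\rn)$ and $\mu\in L^1(\Omega)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:exist}
Let $s_*<s<1$ and $sp<n$. For every finite signed measure $\mu$, equation \eqref{eq:main} has a SOLA in $\rn$ which satisfies, almost everywhere and with $c=c(n,p,s)$,
\[
|D^su|^{p-1}\le c\,I_s|\mu|,\qquad |u|\le c\,I_s\big[(I_s|\mu|)^{1/(p-1)}\big].
\]
\end{theo}

The threshold is a property of the classical $p$-Laplacian. A \emph{very weak solution} of \eqref{eq:div} is a distributional solution in $W^{1,\bar p}_\loc$. We call $t\in(s_0,1)$ \emph{rigid} if, in every open subset of $\rn$, each very weak solution of
\begin{equation}\label{eq:hom}
\dv A(Dv)=0
\end{equation}
with $A(Dv)\in W^{t,1}_\loc$ is $p$-harmonic, i.e.\ belongs to $W^{1,p}_\loc$. Exponents larger than a rigid one are rigid. We define
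\[
s_*:=\inf\{t\in(s_0,1):\ t\text{ is rigid}\}.
\]
Weyl's lemma gives $s_*=0$ for $p=2$. The two theorems above rest on the next two, which say that versions of both disproved conjectures hold down to $L^1$ for the flux, once enough fractional derivatives are added.

\begin{theo}\label{theo:weyl}
Rigid exponents exist, that is, $s_*<1$. If $p>2$, then $s_*>0$.
\end{theo}

\begin{theo}\label{theo:cz}
Let $s_*<t<1$, and let $v$ be a very weak solution of \eqref{eq:div} in $B_R$ with $A(Dv),F\in W^{t,1}(B_R)$. Then, with $c=c(n,p,t)$,
\[
[A(Dv)]_{W^{t,1}(B_{R/2})}\le c\,[F]_{W^{t,1}(B_R)}+\frac{c}{R^{t}}\int_{B_R}|A(Dv)-(A(Dv))_{B_R}|\dd x.
\]
\end{theo}

The proof that $s_*<1$ uses compactness and gives no numerical value. We do not decide the case $s=s_*$, nor whether $s_*>s_0$ when $p<2$, and we do not treat boundary value problems.

\subsection{Regularity of the fractional gradient as corollary}\label{sec:coro}
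Above the threshold, $A(D^su)$ has the integrability and continuity properties known from the linear case.

\begin{coro}\label{coro}
Let $s_*<s<1$ and let $u$ be an admissible solution of \eqref{eq:main}.
\begin{enumerate}[(i)]
\item One has $|D^su|^{p-1}\in L^{n/(n-s),\infty}_\loc(\Omega)$.
\item If $\mu\in L^{\gamma,r}_\loc(\Omega)$ with $1<\gamma<n/s$ and $0<r\le\infty$, then $|D^su|^{p-1}\in L^{n\gamma/(n-s\gamma),r}_\loc(\Omega)$.
\item If $\cI_s^{|\mu|}(\cdot,r)\to0$ locally uniformly as $r\to0$, in particular if $\mu\in L^{n/s,1}_\loc(\Omega)$, then $D^su$ is continuous in $\Omega$.
\end{enumerate}
\end{coro}

\subsection{Strategy and new ingredients}
The main step is the inequality $s_*<1$. We work with the square root of the flux, $Z=|Dv|^{(p-3)/2}Dv$, and with the quantity $\int|Z(x+h)-Z(x)|^2\dd x$. It is $O(|h|^t)$ when $A(Dv)\in W^{t,1}$, and $O(|h|^2)$ when $v$ is $p$-harmonic. The rate $O(|h|)$ corresponds to measure data.

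We first prove a Weyl lemma at this last rate (Proposition~\ref{prop:end}). As in the commutator approach to Onsager's conjecture \cite{CET}, we regularize and estimate the error in the chain rule. Here the error is a finite measure. It describes flux escaping through the level sets $\{v=\pm k\}$ as $k\to\infty$, as for renormalized solutions \cite{DMOP}. Harnack's inequality forces a comparable flux to cross every finite level near the same points, and this is possible only if the escaping flux is zero. A related cancellation problem, for energy solutions whose data have bounded mass, is solved by the stability theorem of \cite{DKM}, which we do not use.

Proposition~\ref{prop:end} needs a bound at only one small scale for each member of a sequence. By compactness it therefore yields an inequality linking scales with a fixed ratio $K$. Across such a range the rates $|h|^t$ and $|h|$ differ by the factor $K^{1-t}$, which is harmless for $t$ near $1$.

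The same compactness lemma gives a linear decay estimate for an excess of the flux; excesses of the flux were used for measure data in \cite{AKM}. We reduce \eqref{eq:main} to \eqref{eq:div} along the lines of \cite{SSS}, and the long-range interaction becomes a Lipschitz part of $F$.

For $s_*>0$ we use a self-similar variant of the staircase construction of \cite{CT}, realized exactly by pyramids so that fractional norms can be summed. Fractional regularity of convex integration solutions was studied, for other problems, in \cite{RZZ}.

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and auxiliary estimates. Theorem~\ref{theo:weyl} is proved in Section~\ref{sec:hom}. Section~\ref{sec:excess} contains Theorem~\ref{theo:cz} and the excess decay for \eqref{eq:div}. In Section~\ref{sec:proof} we return to \eqref{eq:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
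Constants denoted by $c$, or implied in $\lesssim$ and $\approx$, depend only on $n$, $p$ and the differentiability exponents fixed in the statement at hand. Balls without an indicated centre are concentric. We write $(Z)_U$ for the mean of $Z$ over $U$, and $\delta_hZ=Z(\cdot+h)-Z$. By $\eta_\varepsilon$ we denote a standard mollifier supported in $B_\varepsilon$.

For $\gamma>0$ the map $P_\gamma(z):=|z|^{\gamma-1}z$ satisfies
\begin{equation}\label{P1}
|P_\gamma(z)-P_\gamma(w)|\approx(|z|+|w|)^{\gamma-1}|z-w|,
\end{equation}
and hence
\begin{equation}\label{P2}
|P_\gamma(z+y)-P_\gamma(z)|\lesssim|z|^{\gamma-1}\big(|y|+|y|^{\max\{\gamma,1\}}\big)\qquad\text{if }|z|\ge1.
\end{equation}
For $q\in\{1,2\}$ put $V_q:=P_{(p-1)/q}$. Thus $V_1=A$, $V_q^{-1}=P_{q/(p-1)}$ and $A=P_q\circ V_q$. By \eqref{P1},
\begin{equation}\label{AV}
|V_2(z)-V_2(w)|^2\lesssim|A(z)-A(w)|\lesssim|V_2(w)||V_2(z)-V_2(w)|+|V_2(z)-V_2(w)|^2.
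\end{equation}
We use the truncated Gagliardo energies
\[
G_{q,t}(Z;U,\rho):=\rho^t\iint_{\{x,y\in U:\,|x-y|<\rho\}}\frac{|Z(x)-Z(y)|^q}{|x-y|^{n+t}}\dd x\dd y,\qquad G_{q,t}(Z;B_r):=G_{q,t}(Z;B_r,2r),
\]
and the excess $E_t(Z;B_r):=r^{-n}G_{1,t}(Z;B_r)=2^tr^{t-n}[Z]_{W^{t,1}(B_r)}$.

Let $m:=\bar p/(p-1)$, so that $q$ and $q/(p-1)$ are at most $qm$. For $t\in(s_0,1)$ we have $m<n/(n-t)$. Therefore $W^{t/q,q}(B_r)$ embeds compactly in $L^{qm}(B_r)$, and
\begin{equation}\label{sob}
\omega_q(Z;B_r):=\Big(\fint_{B_r}|Z-(Z)_{B_r}|^{qm}\dd x\Big)^{1/m}\lesssim r^{-n}G_{q,t}(Z;B_r).
\end{equation}

\subsection{Solutions and SOLA}\label{sec:sol}
Let $L^1_s:=L^1(\rn,(1+|x|)^{-n-s}\mathrm{d}x)$. For $u\in L^1_s$, the distribution $D^su$ is defined by $\langle D^su,\Phi\rangle=-\int u\dv^s\Phi\dd x$.

\begin{defi}
A function $u\in L^1_s$ is a \emph{solution} of \eqref{eq:main} if $D^su\in L^1_\loc(\rn)$, $A(D^su)\in L^1_s$ and
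\[
\int_{\rn}A(D^su)\cdot D^s\varphi\dd x=\int\varphi\dd\mu\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
It is a \emph{SOLA} if there are $\mu_j\in C_c^\infty(\rn)$, bounded in $L^1$ and converging weakly to $\mu$, and corresponding solutions $u_j$ with $D^su_j\in L^p(\rn)$, such that $u_j\to u$ and $A(D^su_j)\to A(D^su)$ in $L^1_s$.
\end{defi}

Since $D^su$ is curl free, every solution satisfies $D^su=Dv$ for some $v\in W^{1,\bar p}_\loc(\rn)$. Let $\Gamma(x)=c\,x|x|^{s-n-1}$ be the kernel of $-DI_{1+s}$. Comparing Fourier symbols gives, for $\psi\in C_c^\infty(\rn)$,
\begin{equation}\label{ftc}
\Gamma*D^s\psi=\psi,\qquad \Gamma*D\psi=(-\Delta)^{(1-s)/2}\psi,\qquad D^s(-\Delta)^{(1-s)/2}\psi=D\psi.
\end{equation}
Here the convolution of two vector fields includes their scalar product.

\subsection{Regularity for the auxiliary homogeneous equation}

\begin{lem}\label{lem:harm}
There is $\alpha=\alpha(n,p)\in(0,1)$ such that, if $v$ is $p$-harmonic in $B_1$, $q\in\{1,2\}$ and $Z=V_q(Dv)\in L^q(B_1)$, then
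\[
\|DZ\|_{L^2(B_{1/2})}+[Z]_{C^{0,\alpha}(B_{1/2})}\lesssim\|Z-(Z)_{B_1}\|_{L^q(B_1)}.
\]
\end{lem}

\begin{proof}
We use two known results. The first is the classical estimate $\|Dv\|_{C^{0,\beta}(B_{3/4})}\lesssim\|Dv\|_{L^{p-1}(B_1)}$ with $\beta=\beta(n,p)>0$; see \cite[Theorem~4.1]{Sar}. The second is \cite[Theorem~1.1]{Sar}: if $\gamma>\frac{(p-1)(n-2)}{2(n-1)}$ and $B_{2r}\Subset B_1$, then
\[
\int_{B_r}|D(P_\gamma(Dv))|^2\dd x\le \frac{c(n,p,\gamma)}{r^2}\int_{B_{2r}}|P_\gamma(Dv)|^2\dd x.
\]
The value $\gamma=(p-1)/q$ is allowed. Normalize $\|Z\|_{L^q(B_1)}=1$, and let $\epsilon=\|Z-(Z)_{B_1}\|_{L^q(B_1)}$. The two results bound the left-hand side of the assertion by a constant, so we may assume that $\epsilon$ is small. Then $\xi:=V_q^{-1}((Z)_{B_1})$ satisfies $|\xi|\approx1$, and the H\"older bound gives $|Dv-\xi|\le|\xi|/2$ in $B_{3/4}$. In that ball each $w=\partial_iv-\xi_i$ solves the uniformly elliptic equation $\dv(DA(Dv)Dw)=0$, and $\|w\|_{L^1(B_{3/4})}\lesssim\epsilon$. The Caccioppoli and De Giorgi estimates for $w$ finish the proof.
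\end{proof}

\subsection{Piecewise affine approximation}
Consider the standard triangulation of $\rn$ by congruent simplices $S$ of diameter $\varepsilon$. Let $x_S$ be the barycentre of $S$ and $B_S:=B_{2\varepsilon}(x_S)$. Given $v\in W^{1,\bar p}(U)$, let $v^\varepsilon$ be the continuous function which is affine on each $S$ with $B_S\subset U$ and equals $(v)_{B_\varepsilon(a)}$ at each vertex $a$. Affine functions are reproduced, so Poincar\'e's inequality gives
\begin{equation}\label{interp0}
\big|Dv^\varepsilon|_S-\xi\big|\lesssim\fint_{B_S}|Dv-\xi|\dd x\qquad\text{for all }\xi\in\rn.
\end{equation}
In particular, the linear maps $v\mapsto v^\varepsilon$ are uniformly bounded in $W^{1,\bar p}_\loc$ and converge strongly to the identity.

\begin{lem}\label{lem:interp}
Let $Z=V_q(Dv)$, $\omega_S:=\omega_q(Z;B_S)$ and $t\in(s_0,1)$. Then
\[
\fint_{B_S}\big|Z-V_q(Dv^\varepsilon|_S)\big|^q\dd x\lesssim\omega_S,\qquad \sum_{S:\,B_S\subset U}\varepsilon^n\omega_S\lesssim G_{q,t}(Z;U,4\varepsilon).
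\]
\end{lem}

\begin{proof}
The second bound follows from \eqref{sob} and bounded overlap. For the first, put $z=(Z)_{B_S}$, $\gamma=q/(p-1)$ and $\xi=P_\gamma(z)$. The case $\omega_S=0$ is trivial, so by homogeneity let $\omega_S=1$. It suffices to show $|V_q(Dv^\varepsilon)-z|\lesssim1$ on $S$. If $|z|\le1$, then $|Dv^\varepsilon|\lesssim\fint_{B_S}|Z|^\gamma\lesssim1$. If $|z|>1$, then \eqref{interp0} and \eqref{P2} give $|Dv^\varepsilon-\xi|\lesssim|z|^{\gamma-1}\le|\xi|$. Now \eqref{P1} gives $|V_q(Dv^\varepsilon)-z|\lesssim|\xi|^{1/\gamma-1}|z|^{\gamma-1}=1$.
\end{proof}

\section{Rigidity for very weak solutions of the homogeneous equation}\label{sec:hom}

\subsection{A Weyl lemma at the scaling of measures}

\begin{lem}\label{lem:leak}
Let $z\in W^{1,p}(B_{10r})$ be nonnegative and vanish on at least half of $B_r$. Suppose that $-\dv A(Dz)=f-g$ with nonnegative $f,g\in L^1(B_{10r})$. Then $\int_{B_r}f\dd x\lesssim\int_{B_{10r}}g\dd x$.
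\end{lem}

\begin{proof}
Take $r=1$. It suffices to estimate the integral of $f_L=\min\{f,L\}\mathbf 1_{B_1}$ uniformly in $L$, and by homogeneity we may assume $\int f_L=1$. Let $w\in W_0^{1,p}(B_{10})$ solve $-\dv A(Dw)=f_L$. Since $p>2-1/n$, we have $\|Dw\|_{L^1}\lesssim1$ by \cite{BG}. The Caccioppoli and weak Harnack inequalities for the nonnegative supersolution $w$ give, as in the lower bound of \cite{KM},
\[
1\lesssim\int_{B_2}|Dw|^{p-1}\dd x\lesssim\inf_{B_1}w^{p-1}.
\]
So $w\ge c_0$ in $B_1$, with $c_0=c_0(n,p)>0$.

The function $\varphi=\min\{(w-z)_+,c_0\}\in W_0^{1,p}(B_{10})$ equals $c_0$ on at least half of $B_1$. With $E=\{0<w-z<c_0\}$, Poincar\'e's inequality and the two equations tested with $\varphi$ yield
\[
1\lesssim\int_E|Dw-Dz|\dd x,\qquad \int_E(A(Dw)-A(Dz))\cdot(Dw-Dz)\dd x\le c_0\int_{B_{10}}g\dd x.
\]
For every $\delta\in(0,1)$ we have
\[
|\xi-\zeta|\le\delta(1+|\xi|)+c_\delta(A(\xi)-A(\zeta))\cdot(\xi-\zeta).
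\]
Indeed, if $|\xi-\zeta|>\delta(1+|\xi|)$, then $|\xi|+|\zeta|\le3|\xi-\zeta|/\delta$, so the scalar product is at least a constant depending on $\delta$ times $|\xi-\zeta|^p$. Hence $1\le c\delta+c_\delta\int g$, and we choose $\delta$ small.
\end{proof}

\begin{prop}\label{prop:end}
Let $t\in(s_0,1)$, and let $v_j$ be very weak solutions of \eqref{eq:hom} in a ball $B$, with $v_j\to v$ in $W^{1,\bar p}(B)$. Suppose that, for some sequence $\rho_j\to0$,
\[
\sup_j\rho_j^{-1}G_{2,t}(V_2(Dv_j);B,\rho_j)<\infty.
\]
Then $v$ is $p$-harmonic in $B$.
\end{prop}

\begin{proof}
Put $\sigma=A(Dv)$. Then $A(Dv_j)\to\sigma$ in $L^1(B)$ and $\dv\sigma=0$. For $a<b$ define the \emph{ramp}
\[
T_{a,b}(\ell):=\min\Big\{\frac{(\ell-a)_+}{b-a},1\Big\},\qquad T_{a,b}'=\frac{\mathbf 1_{(a,b)}}{b-a}.
\]
Everything proved for $v$ below applies also to $-v$.

\emph{Step 1: there is a Radon measure $\nu\ge0$ on $B$ such that, for every ramp $T$, one has $T(v)\in W^{1,p}_\loc$ and}
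\begin{equation}\label{entropy}
\dv(T(v)\sigma)\ge\tfrac12T'(v)|Dv|^p-\nu.
\end{equation}
Let $\varepsilon=\rho_j/4$, $w_j=v_j^\varepsilon$, $\sigma_j=A(Dv_j)*\eta_\varepsilon$ and $\omega_S=\omega_2(V_2(Dv_j);B_S)$. On $S$, \eqref{AV} and Lemma~\ref{lem:interp} give
\[
|\sigma_j-A(Dw_j)|\le c|Dw_j|^{(p-1)/2}\omega_S^{1/2}+c\,\omega_S\le\tfrac12|Dw_j|^{p-1}+c\,\omega_S.
\]
Thus $\sigma_j\cdot Dw_j\ge\frac12|Dw_j|^p-c\,\omega_S|Dw_j|$. Since $w_j$ is affine on $S$ and $\int_\R T'=1$, the coarea formula gives $\int_ST'(w_j)|Dw_j|\dd x\lesssim\varepsilon^{n-1}$. We test $\dv\sigma_j=0$ with $\varphi T(w_j)$, where $0\le\varphi\in C_c^\infty(B)$, and get for large $j$
\[
\frac12\int\varphi T'(w_j)|Dw_j|^p\dd x\le-\int T(w_j)\sigma_j\cdot D\varphi\dd x+c\sum_S\varepsilon^{n-1}\omega_S\max_S\varphi.
\]
By Lemma~\ref{lem:interp} and the hypothesis, the measures with mass $c\,\varepsilon^{n-1}\omega_S$ at each $x_S$ have bounded total mass. Along a subsequence they converge weakly to some $\nu$. We may also assume that $w_j\to v$ and $Dw_j\to Dv$ almost everywhere, and $\sigma_j\to\sigma$ in $L^1_\loc$. Fatou's lemma proves \eqref{entropy}. In particular $\dv(T(v)\sigma)$ is a signed Radon measure.

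\emph{Step 2: flux on small superlevel sets.} For $B_{2r}\Subset B$ and $k\in\R$ put
\[
J_k(r):=\frac1r\int_{B_r\cap\{v>k\}}|\sigma|\dd x,\qquad \vartheta:=\frac{|B_r\cap\{v>k\}|}{|B_r|}.
\]
We claim that
\begin{equation}\label{small}
J_k(r)\lesssim\vartheta^{1/n}\big(J_k(2r)+\nu(B_{2r})\big)\qquad\text{if }\vartheta\le\tfrac12.
\end{equation}
We use the level set argument of Talenti \cite{Tal}, and may assume $\vartheta>0$. Testing \eqref{entropy} with a cut-off function gives
\begin{equation}\label{layer}
\int_{B_r\cap\{a<v<b\}}|Dv|^p\dd x\le H(b-a)\quad\text{for }k\le a<b,\qquad H:=c\big(J_k(2r)+\nu(B_{2r})\big).
\end{equation}
Let $m_i=2^{-i}\vartheta|B_r|$. Choose $k=k_0\le k_1\le\dots$ such that
\[
|B_r\cap\{v>k_i\}|\le m_i\le|B_r\cap\{v\ge k_i\}|.
\]
Put $d_i=k_{i+1}-k_i$ and $L_i=B_r\cap\{k_i<v<k_{i+1}\}$. The function $\min\{(v-k_i)_+,d_i\}$ vanishes on half of $B_r$ and equals $d_i$ on a set of measure at least $m_i/2$. By the Sobolev--Poincar\'e and H\"older inequalities,
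\[
d_im_i^{1-1/n}\lesssim\int_{L_i}|Dv|\dd x\le(Hd_i)^{1/p}m_i^{1-1/p}.
\]
So $d_i^{1-1/p}\lesssim H^{1/p}m_i^{1/n-1/p}$, and
\[
\int_{L_i}|\sigma|\dd x\le(Hd_i)^{1-1/p}m_i^{1/p}\lesssim Hm_i^{1/n}.
\]
Since $Dv=0$ almost everywhere on each level set, summation over $i$ gives \eqref{small}.

\emph{Step 3: if $g$ is the difference of two ramps, then}
\begin{equation}\label{chain}
\dv(g(v)\sigma)=g'(v)|Dv|^p.
\end{equation}
Choose $k$ with $\operatorname{supp}g\subset(-k,k)$, and put $X=(T_{-k-1,-k}-T_{k,k+1})(v)\,\sigma$. By Step~1, $X\in L^{p'}_\loc$ and $\beta:=\dv X$ is a signed Radon measure. Let $E$ be the set of points at which $\{|v|>k\}$ has Lebesgue density zero. We first show that $|\beta|(E)=0$.

Otherwise, put $M=\nu+|\beta|$. By differentiation of measures there is $x\in E$ with the following two properties: $\liminf_{r\to0}r^{-n}M(B_r(x))>0$, and $x$ is an $M$-Lebesgue point of $\theta=\mathrm{d}\beta/\mathrm{d}M$ with $\theta(x)\ne0$. For balls centred at $x$ let
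\[
J(r)=\frac1r\int_{B_r\cap\{|v|>k\}}|\sigma|\dd y,\qquad Q(r)=J(r)+M(B_r).
\]
By \eqref{small} for $\pm v$, we have $J(2r)=o(Q(4r))$. By the first property of $x$, there is a sequence of radii $r\to0$ with $Q(4r)\le4^{n+1}Q(r)$. Since $J(r)\le2J(2r)$, along this sequence
\[
J(2r)=o(M(B_r)),\qquad M(B_{2r})\lesssim M(B_r).
\]
Let $\varphi$ be a standard cut-off function between $B_r$ and $B_{2r}$. Because $\dv\sigma=0$,
\[
\Big|\int\varphi\dd\beta\Big|=\Big|\int(\sigma-X)\cdot D\varphi\dd y\Big|\lesssim J(2r)=o(M(B_r)).
\]
The second property of $x$ gives $|\int\varphi\dd\beta|\ge|\theta(x)|M(B_r)-o(M(B_{2r}))$, a contradiction.

Now let $w=\max\{-k,\min\{v,k\}\}\in W^{1,p}_\loc$. Outside a set of zero $p$-capacity, every point is a Lebesgue point of $w$ \cite[Chapter~2]{MZ}. A measure in $W^{-1,p'}_\loc$, such as $\beta$, vanishes on sets of zero $p$-capacity \cite{BGO}. Lebesgue points with value in $(-k,k)$ belong to $E$. Hence $w$ has Lebesgue value $\pm k$ at $|\beta|$-almost every point. As $g(v)=g(w)$, the functions $g_\varepsilon=g(v)*\eta_\varepsilon$ tend to zero boundedly and $|\beta|$-almost everywhere. They also tend to $g(v)$ in $W^{1,p}_\loc$. Letting $\varepsilon\to0$ in $\dv(g_\varepsilon X)=Dg_\varepsilon\cdot X+g_\varepsilon\beta$ proves \eqref{chain}.

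\emph{Step 4: no flux escapes to infinite levels.} By \eqref{chain}, the measure
\[
\lambda:=T'(v)|Dv|^p-\dv(T(v)\sigma)
\]
does not depend on the ramp $T$. In $L^1$, the field $T_{a,a+1}(v)\sigma$ tends to $0$ as $a\to\infty$ and to $\sigma$ as $a\to-\infty$. Both limits are divergence free. So $\lambda\ge0$, and
\begin{equation}\label{lambda}
|Dv|^p\mathbf 1_{\{a<v<a+1\}}\rightharpoonup\lambda\qquad\text{as }a\to\pm\infty.
\end{equation}
Fix $\ell\in\R$ and $B_{10r}\Subset B$. Suppose that $v\le\ell$ on at least half of $B_r$. For $a>\ell+1$ set
\[
z=\int_{-\infty}^{v}(T_{\ell,\ell+1}-T_{a,a+1})^{1/(p-1)}(\tau)\dd\tau.
\]
Then $0\le z\in W^{1,p}(B_{10r})$, $z=0$ where $v\le\ell$, and $A(Dz)=(T_{\ell,\ell+1}-T_{a,a+1})(v)\,\sigma$. By \eqref{chain},
\[
-\dv A(Dz)=|Dv|^p\mathbf 1_{\{a<v<a+1\}}-|Dv|^p\mathbf 1_{\{\ell<v<\ell+1\}}.
\]
Lemma~\ref{lem:leak} and \eqref{lambda} now give
\[
\lambda(B_r)\lesssim\int_{B_{10r}\cap\{|v-\ell|<1\}}|Dv|^p\dd x.
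\]
If instead $v\ge\ell$ on half of $B_r$, the same inequality follows by considering $-v$. It thus holds for all such balls. Averaging over the centres and letting $r\to0$, we find $\lambda\le c|Dv|^p\mathbf 1_{\{|v-\ell|<1\}}\mathrm{d}x$. The right-hand sides for $\ell=0$ and $\ell=2$ are mutually singular. Hence $\lambda=0$.

\emph{Step 5: conclusion.} By Step~4, \eqref{entropy} holds with $\nu=0$, and therefore so do \eqref{small} and \eqref{layer}. Fix a ball with $B_{2^{2n+1}r}\Subset B$. Since $v\in L^1$, we have $|\{v>k\}|=O(1/k)$ as $k\to\infty$. Applying \eqref{small} $2n$ times gives $J_k(2r)=O(k^{-2})$. By \eqref{layer},
\[
\int_{B_r\cap\{k<v<k+1\}}|Dv|^p\dd x=O(k^{-2}).
\]
The same holds for $-v$. Together with Step~1, this shows $Dv\in L^p(B_r)$.
\end{proof}

\subsection{A decay estimate by compactness}
Alternative (a) of the next lemma is used in this section, and alternative (b) in Section~\ref{sec:excess}.

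\begin{lem}\label{lem:comp}
Fix $t\in(s_0,1)$. There is $c_1=c_1(n,p,t)$ such that for each $\tau\in(0,1/4)$ one can find $K=K(n,p,t,\tau)\ge1$ with the following property. Let $v\in W^{1,\bar p}(B_R)$ be a very weak solution of \eqref{eq:div}, let $Z=V_q(Dv)$, and assume one of the following:
\begin{enumerate}[(a)]
\item $q=2$, $F=0$, and $\Lambda:=G_{2,t}(Z;B_R)+K\,G_{2,t}(Z;B_R,R/K)$;
\item $q=1$, $t$ is rigid, and $\Lambda:=G_{1,t}(Z;B_R)+K\,G_{1,t}(F;B_R)$.
\end{enumerate}
Then, for $|h|\le\tau R$,
\begin{equation}\label{comp}
\tau^{-q}\int_{B_{R/4}}|\delta_hZ|^q\dd x+\tau^{-n-\alpha q}\int_{B_{\tau R}}|Z-(Z)_{B_{\tau R}}|^q\dd x\le c_1\Lambda.
\end{equation}
\end{lem}

\begin{proof}
We show that every sufficiently large $K$ works. Otherwise, for some $\tau$ and one of the alternatives, there are counterexamples $v_j,F_j,h_j$ with $K_j\to\infty$. By scaling and homogeneity, $R=1$ and $\Lambda=1$. Subtracting constants, we have $F_j\to0$ in $L^1(B_1)$. Put $z_j=(Z_j)_{B_1}$. Along a subsequence, $h_j\to h$ and $Y_j:=Z_j-z_j\to Y$ in $L^{qm}(B_1)$, with $\|Y\|_{L^{qm}}\le c$. It suffices to prove
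\begin{equation}\label{Y}
\|DY\|_{L^2(B_{1/2})}+[Y]_{C^{0,\alpha}(B_{1/2})}\le c(n,p,t).
\end{equation}
Indeed, the left-hand sides of \eqref{comp} then converge to a number bounded independently of $\tau$, which is a contradiction if $c_1$ exceeds that bound.

\emph{The degenerate case: $z_j$ has a convergent subsequence.} Then $Z_j$ converges in $L^{qm}$. So $v_j-(v_j)_{B_1}$ converges in $W^{1,\bar p}(B_1)$ to a very weak solution $v$ of \eqref{eq:hom}. Under (a), $v$ is $p$-harmonic by Proposition~\ref{prop:end} with $\rho_j=1/K_j$. Under (b), Fatou's lemma gives $A(Dv)\in W^{t,1}(B_1)$, and $v$ is $p$-harmonic because $t$ is rigid. Lemma~\ref{lem:harm} gives \eqref{Y}.

\emph{The non-degenerate case: $\lambda_j:=|z_j|\to\infty$.} We may assume $e_j:=z_j/\lambda_j\to e$. For $\gamma\in\{q/(p-1),q\}$, \eqref{P2} and dominated convergence give
\[
\lambda_j\big(P_\gamma(e_j+Y_j/\lambda_j)-P_\gamma(e_j)\big)\to DP_\gamma(e)Y\qquad\text{in }L^1(B_1).
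\]
For $\gamma=q/(p-1)$ the left-hand side is $\lambda_j^{1-\gamma}Dv_j$ minus a constant. Hence $DP_\gamma(e)Y=Dw$ with $w\in W^{1,1}(B_1)$. For $\gamma=q$ it is $\lambda_j^{1-q}A(Dv_j)$ minus a constant, and its divergence $\lambda_j^{1-q}\dv F_j$ tends to zero. Since $P_q=A\circ P_{q/(p-1)}$, we obtain $\dv(DA(e)Dw)=0$. This equation has constant elliptic coefficients. Weyl's lemma and interior estimates give \eqref{Y}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:weyl}: rigid exponents exist}
Fix $t_1=(1+s_0)/2$. We shall choose $\tau\in(0,1/4)$, take $K$ from Lemma~\ref{lem:comp} with exponent $t_1$, and finally choose $t\in[(1+t_1)/2,1)$. Note that $t\ge3/4$.

Let $v$ be a very weak solution of \eqref{eq:hom} with $A(Dv)\in W^{t,1}_\loc$, and let $Z=V_2(Dv)$. After a translation and a dilation, the domain contains $\overline{B_4}$, and it suffices to show that $v$ is $p$-harmonic in $B_1$. Put $r_k=1+2^{-k}$ and $\rho_k=(\tau/2)^k$. We claim that, for some $N<\infty$ and all $k\ge0$,
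\begin{equation}\label{ind}
\int_{B_{r_k}}|\delta_hZ|^2\dd x\le N\tau^{k/2}|h|^t\qquad\text{for }|h|\le\rho_k.
\end{equation}
For $k=0$ this follows from \eqref{AV} and the embedding $W^{t,1}\subset B^t_{1,\infty}$. Assume \eqref{ind} for some $k$. Integration in $h$ gives
\begin{equation}\label{indG}
G_{2,t_1}(Z;B_{r_k},\rho)\le c(n,p)N\tau^{k/2}\rho^t\qquad\text{for }\rho\le\rho_k,
\end{equation}
where we used $t-t_1\ge(1-t_1)/2$.

Let $0<|h|\le\rho_{k+1}$ and $R=|h|/\tau$, so that $2R\le\rho_k\le2^{-k}$. Cover $B_{r_{k+1}}$ by balls $B_{R/4}(x_i)$ such that the balls $B_R(x_i)$ lie in $B_{r_k}$ and have bounded overlap. We apply Lemma~\ref{lem:comp}(a) in each of them, sum, and use \eqref{indG} with $\rho=2R$ and $\rho=R/K$. This gives
\[
\int_{B_{r_{k+1}}}|\delta_hZ|^2\dd x\le c_2\tau^2N\tau^{k/2}R^t(1+K^{1-t})\le c_2\tau(1+K^{1-t})N\tau^{k/2}|h|^t,
\]
with $c_2=c_2(n,p)$. Choose $\tau$ with $3c_2\tau^{1/2}\le1$. This fixes $K$. Then choose $t<1$ with $K^{1-t}\le2$. These choices depend only on $n$ and $p$, and they give \eqref{ind} for $k+1$.

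Since $\tau<1/4$, we have $\tau^{k/2}\le\rho_k^{1/3}$. Thus \eqref{indG} yields $G_{2,t_1}(Z;B_1,\rho_k)\le cN\rho_k$. Proposition~\ref{prop:end}, applied to the constant sequence $v$, shows that $v$ is $p$-harmonic in $B_1$. So $t$ is rigid. \qed

\subsection{Proof of Theorem~\ref{theo:weyl}: small exponents are not rigid}\label{sec:example}
Let $p>2$. It suffices to treat $n=2$, since dummy variables can be added.

\emph{Tilings.} Let $T$ and $\Delta$ be open triangles. The plane is tiled by translates of $\pm\Delta$, and this tiling has nested dyadic refinements. The maximal tiles whose closures lie in $T$ are disjoint and cover $T$ up to a null set. Those of size $2^{-k}$, $k\ge1$, lie within distance $O(2^{-k})$ of $\partial T$, so there are $O(2^k)$ of them. Thus $T$ is tiled by triangles $x_l+\rho_l\Delta$, with $\rho_l\in\R\setminus\{0\}$, and
\begin{equation}\label{tile}
\sum_l|\rho_l|^{2-t}<\infty\qquad\text{for every }t<1.
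\end{equation}
Homothetic triangles $T$ will always be tiled homothetically.

\emph{Splittings.} Let $\xi$ be an interior point of a triangle with vertices $\xi_0,\xi_1,\xi_2$. The pyramid
\[
\phi(x)=\Big(\min_i\big(1+(\xi_i-\xi)\cdot x\big)\Big)_+
\]
is positive exactly on a triangle $\Delta$, and $\xi+D\phi$ takes the values $\xi_i$ on three subtriangles. Since $\int D\phi=0$, their relative areas are the barycentric coordinates of $\xi$. Placing $\rho_l\phi((x-x_l)/\rho_l)$ on each tile realizes the same splitting in any triangle, by a Lipschitz function vanishing outside it. Using rotated gradients, we can split a constant field in the same way by a divergence-free perturbation.

\emph{One generation.} Put $M=2^{p-1}$, and let $\kappa>1$ be large. Start from a constant gradient $\xi$ and a constant flux $b$ with $|\xi|=1$ and $|b|=\kappa^{p-1}$, forming the angle $2\pi/3$.

First split $\xi$ into $A^{-1}(b)$ and the two vectors of length $2$ that form the angle $2\pi/3$ with $b$. One of these is $2\xi$, and $0$ is interior to the resulting triangle, so $\xi$ is interior as well. Let $\phi$ be the pyramid of this splitting and $\Delta$ its base. Projection onto the direction of $b$ shows that the two vectors of length $2$ together occupy the fraction
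\[
\theta_1=\frac{2\kappa+1}{2\kappa+2}
\]
of $\Delta$. On the remaining subtriangle, the flux equals $A$ of the gradient.

Next, on each of the two subtriangles where the gradient $\xi'$ has length $2$, split the flux $b$ into $A(\xi')$ and the two vectors of length $M|b|$ that form the angle $2\pi/3$ with $\xi'$. One of these is $Mb$, so the splitting is again possible. Projection onto the direction of $\xi'$ shows that these two vectors together occupy the fraction
\[
\theta_2=\frac{\kappa^{p-1}+2M}{M(\kappa^{p-1}+2)}.
\]
Let $Y$ be the total perturbation of the flux. It is bounded, divergence free in $\R^2$, and zero outside $\Delta$. By \eqref{tile}, $Y\in W^{t,1}(\R^2)$ for all $t<1$.

Wherever $b+Y\ne A(\xi+D\phi)$ in $\Delta$, the pair $(\xi+D\phi,b+Y)$ equals $(2O\xi,MOb)$ for one of four orthogonal matrices $O$. Tile the corresponding triangles by homothetic copies of $O\Delta$. We obtain disjoint triangles $\Delta_l=x_l+\rho_lO_l\Delta\Subset\Delta$, which satisfy \eqref{tile} and $\sum\rho_l^2=\theta_1\theta_2$. Since $p>2$,
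\[
M\theta_1\theta_2=1-\frac1{2\kappa}+O(\kappa^{-2}+\kappa^{1-p})<1
\]
for large $\kappa$. By dominated convergence there is $t>0$ such that
\[
\varrho:=M\sum_l|\rho_l|^{2-t}<1.
\]

\emph{Iteration.} On $\Delta_l$, with $y=O_l^{-1}(x-x_l)/\rho_l$, add $2\rho_l\phi(y)$ to the function and $MO_lY(y)$ to the flux. Since $A(2Oz)=MOA(z)$, this repeats the construction inside $\Delta_l$. We continue indefinitely.

The flux increment of generation $k$ is divergence free and has $W^{t,1}(\R^2)$-norm $O(\varrho^k)$. The gradient increment has $L^{p-1}$-norm $O(\varrho^{k/(p-1)})$. In the limit we get $v\in W^{1,p-1}(\Delta)$ and a divergence-free field $\sigma\in W^{t,1}(\Delta)$. They satisfy $\sigma=A(Dv)$ outside the triangles of generation $k$, whose total area is $(\theta_1\theta_2)^k|\Delta|\to0$. So $v$ is a very weak solution of \eqref{eq:hom} with $A(Dv)\in W^{t,1}(\Delta)$. On the triangles of generation $k$ we have $|Dv|\ge2^k$ almost everywhere. Hence $Dv$ is not locally bounded, and $v$ is not $p$-harmonic. This proves $s_*\ge t>0$. \qed

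\section{Excess decay estimates for data in divergence form}\label{sec:excess}

In this section $\sigma=A(Dv)$.

\begin{proof}[Proof of Theorem~\ref{theo:cz}]
Take $R=1$ and $t_1=(s_*+t)/2$, which is rigid. Let $1/2\le\rho<\rho'\le1$ and $d=\rho'-\rho$. For $0<|h|\le\tau d$ put $r=|h|/\tau$. Cover $B_\rho$ by balls $B_{r/4}(x_i)$ such that the balls $B_r(x_i)$ lie in $B_{\rho'}$ and have bounded overlap. Lemma~\ref{lem:comp}(b) with exponent $t_1$ gives
\[
\int_{B_\rho}|\delta_h\sigma|\dd x\le c\tau\big(G_{1,t_1}(\sigma;B_{\rho'},2r)+K\,G_{1,t_1}(F;B_1,2r)\big).
\]
Since $t>t_1$, Fubini's theorem gives, for any $Z$ and $U$,
\[
\int_{\rn}G_{1,t_1}(Z;U,2|h|/\tau)\,\frac{\mathrm{d}h}{|h|^{n+t}}=c\,\tau^{-t}[Z]_{W^{t,1}(U)}.
\]
We integrate the previous inequality against $|h|^{-n-t}$, and estimate the increments with $|h|>\tau d$ by the triangle inequality. This yields
\[
[\sigma]_{W^{t,1}(B_\rho)}\le c\tau^{1-t}\big([\sigma]_{W^{t,1}(B_{\rho'})}+K[F]_{W^{t,1}(B_1)}\big)+\frac{c}{(\tau d)^t}\int_{B_1}|\sigma-(\sigma)_{B_1}|\dd x,
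\]
with $c$ independent of $\tau$. Choose $\tau$ with $c\tau^{1-t}\le1/2$. As $[\sigma]_{W^{t,1}(B_1)}<\infty$, the standard iteration lemma \cite[Lemma~6.1]{Giu} removes the first term on the right.
\end{proof}

\begin{prop}\label{prop:point}
Under the assumptions of Theorem~\ref{theo:cz}, with $B_R=B_R(x_0)$, suppose that
\[
\mathcal P(x_0,R):=\int_0^RE_t(F;B_r(x_0))\,\frac{\mathrm{d}r}{r}<\infty.
\]
Then $x_0$ is a Lebesgue point of $\sigma$, and
\[
|\sigma(x_0)-(\sigma)_{B_R}|\lesssim\fint_{B_R}|\sigma-(\sigma)_{B_R}|\dd x+\mathcal P(x_0,R).
\]
\end{prop}

\begin{proof}
Let $r\le R$. Apply Theorem~\ref{theo:cz} in $B_{\tau r}$, and then Lemma~\ref{lem:comp}(b) with exponent $t$ in $B_r$. With $c$ independent of $\tau$, we get
\[
E_t(\sigma;B_{\tau r/2})\le c\tau^\alpha\big(E_t(\sigma;B_r)+KE_t(F;B_r)\big)+cE_t(F;B_{\tau r}).
\]
Fix $\tau$ with $c\tau^\alpha\le1/2$, and put $r_i=(\tau/2)^iR/2$. Then
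\[
E_t(\sigma;B_{r_{i+1}})\le\tfrac12E_t(\sigma;B_{r_i})+cE_t(F;B_{r_i}).
\]
Iterating and summing, we find for every $k\ge0$
\begin{equation}\label{sum}
\sum_{i\ge k}E_t(\sigma;B_{r_i})\lesssim2^{-k}E_t(\sigma;B_{R/2})+\sum_{i\ge0}\min\{1,2^{i-k}\}E_t(F;B_{r_i}).
\end{equation}
Moreover $E_t(F;B_{r_i})\lesssim\int_{r_i}^{2r_i}E_t(F;B_r)\,\mathrm{d}r/r$, so the last sum is at most $c\,\mathcal P(x_0,R)$. By \eqref{sob}, $E_t(\sigma;B_{r_i})$ controls both the mean oscillation of $\sigma$ on $B_{r_i}$ and $|(\sigma)_{B_{r_{i+1}}}-(\sigma)_{B_{r_i}}|$. Hence the averages converge and $x_0$ is a Lebesgue point. Also, $|\sigma(x_0)-(\sigma)_{B_{r_k}}|$ is bounded by a constant times the right-hand side of \eqref{sum}. Take $k=0$ and estimate $E_t(\sigma;B_{R/2})$ by Theorem~\ref{theo:cz}.
\end{proof}

\section{Proofs of Theorems~\ref{theo:main} and \ref{theo:exist}}\label{sec:proof}

\subsection{Reduction to the local equation}

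\begin{lem}\label{lem:kernel}
Let $0<t<s<1$ and let $\mu$ be a finite signed measure. Then
\[
E_t(\Gamma*\mu;B_r(x))\lesssim\int\frac{r\dd|\mu|(y)}{(r+|x-y|)^{n+1-s}},\qquad
\int_0^\rho E_t(\Gamma*\mu;B_r(x))\,\frac{\mathrm{d}r}{r}\lesssim\int\min\Big\{1,\frac{\rho}{|x-y|}\Big\}\frac{\mathrm{d}|\mu|(y)}{|x-y|^{n-s}}.
\]
\end{lem}

\begin{proof}
It suffices to consider a Dirac mass at $y$. By homogeneity, $\|\delta_h\Gamma\|_{L^1(\rn)}=c|h|^s$ with a finite constant. Since $t<s$, this gives $E_t(\Gamma(\cdot-y);B_r(x))\lesssim r^{s-n}$. If $|x-y|>2r$, the bound on $D\Gamma$ improves this to $r|x-y|^{s-n-1}$. This proves the first estimate, and the second follows by integration.
\end{proof}

\begin{lem}\label{lem:local}
Let $u$ solve \eqref{eq:main} in $B_1=B_1(0)$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3/4}$. Then
\[
\dv A(D^su)=\dv F\quad\text{in }B_{1/2},\qquad F=-\Gamma*(\chi\mu)+H,
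\]
where $\|DH\|_{L^\infty(B_{1/2})}\lesssim\tail(u;0,1)$.
\end{lem}

\begin{proof}
Let $\sigma=A(D^su)$, $\psi\in C_c^\infty(B_{1/2})$ and $\varphi=(-\Delta)^{(1-s)/2}\psi$. By \eqref{ftc} and the equation tested with $\chi\varphi$,
\[
\int\sigma\cdot D\psi\dd x=\int\chi\varphi\dd\mu+\int\sigma\cdot D^s((1-\chi)\varphi)\dd x.
\]
Since $\varphi=\Gamma*D\psi$ and $\Gamma$ is odd, the first term equals $-\int\Gamma*(\chi\mu)\cdot D\psi\dd x$. Next,
\[
(1-\chi)\varphi=\int\psi(y)N_y\dd y,\qquad N_y(x):=-c\,(1-\chi(x))|x-y|^{s-n-1}.
\]
For $y\in B_{1/2}$, each of the functions $f=N_y$ and $f=\partial_{y_i}N_y$ satisfies
\[
|f(x)|+(1+|x|)|Df(x)|\lesssim(1+|x|)^{s-n-1}.
\]
In particular $\|f\|_{L^1}\lesssim1$. Splitting the integral that defines $D^sf(x)$ at distance $(1+|x|)/2$ from $x$, we obtain $|D^sf(x)|\lesssim(1+|x|)^{-n-s}$. So the second term equals $\int\psi b\dd y$, where $b(y)=\int\sigma\cdot D^sN_y\dd x$ satisfies $\|b\|_{C^1(B_{1/2})}\lesssim\tail(u;0,1)$. Take $H(y)=-e_1\int_0^{y_1}b(\ell,y_2,\dots,y_n)\dd\ell$.
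\end{proof}

\subsection{The case $s>s_*$}

\begin{proof}[Proof of Theorem~\ref{theo:main}\,(i)]
Replacing $u$ by $R^{-s}u(x_0+R\,\cdot)$, we may take $B_R(x_0)=B_1(0)$. Let $u$ be admissible, and let $t=(s_*+s)/2$. The field $F$ of Lemma~\ref{lem:local} belongs to $W^{t,1}(B_{1/2})$, and Lemma~\ref{lem:kernel} gives
\[
\mathcal P(0,1/2)\lesssim\cI_s^{|\mu|}(0,1)+\tail(u;0,1).
\]
Also $\fint_{B_{1/2}}|A(D^su)|\dd x\lesssim\tail(u;0,1)$. Since $D^su$ is a gradient, Proposition~\ref{prop:point} proves \eqref{est:main} and the assertion about Lebesgue points.

Now let $u$ be a SOLA, with approximations $u_j$. The corresponding fields $F_j$ are Lipschitz in $B_{1/2}$. A weak solution of $\dv A(Dv)=f$ with $f\in L^\infty$ has $A(Dv)\in W^{1,2}_\loc$ \cite{CM}. Hence Theorem~\ref{theo:cz} applies to $A(D^su_j)$ in $B_{1/4}$ for every $t\in(s_*,s)$. By Lemmas~\ref{lem:kernel} and~\ref{lem:local}, it bounds $A(D^su_j)$ in $W^{t,1}(B_{1/8})$ uniformly in $j$. The ball was arbitrary, so Fatou's lemma shows that $u$ is admissible.
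\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
Let $\mu_j=(\mathbf 1_{B_j}\mu)*\eta_{1/j}$ and $F_j=-\Gamma*\mu_j$. The field $F_j$ is smooth and $O(|x|^{s-n})$ at infinity. It lies in $L^{p'}(\rn)$ because $sp<n$. Let $Dv_j$ minimize $\int(|Dv|^p/p-F_j\cdot Dv)\dd x$ among gradients in $L^p(\rn)$. Then $\sigma_j=A(Dv_j)$ satisfies $\dv\sigma_j=\dv F_j$, and $\sigma_j\in W^{1,2}_\loc$ by \cite{CM}.

Put $u_j=\Gamma*Dv_j$. Gradients of test functions are dense among gradients in $L^p$, and convolution with $\Gamma$ maps $L^p$ boundedly into $L^{np/(n-sp)}$. So \eqref{ftc} gives $D^su_j=Dv_j$. For $\varphi\in C_c^\infty(\rn)$, the field $D^s\varphi$ is a gradient in $L^p$. Hence, again by \eqref{ftc},
\[
\int\sigma_j\cdot D^s\varphi\dd x=\int F_j\cdot D^s\varphi\dd x=\int\varphi\,\mu_j\dd x.
\]
Thus $u_j$ solves \eqref{eq:main} with datum $\mu_j$. Proposition~\ref{prop:point} with $R\to\infty$ and Lemma~\ref{lem:kernel} give
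\begin{equation}\label{global}
|\sigma_j|\le cI_s|\mu_j|\le c\,(I_s|\mu|)*\eta_{1/j}.
\end{equation}

By Theorem~\ref{theo:cz}, $\sigma_j$ is bounded in $W^{t,1}_\loc$ for $t\in(s_*,s)$. Along a subsequence, $\sigma_j$ converges in $L^m_\loc$, and so $Dv_j\to Dv$ in $L^{\bar p}_\loc$ and almost everywhere. By \eqref{global}, $|Dv|^{p-1}\le cI_s|\mu|$. Moreover $\sigma_j$ is bounded in $L^{n/(n-s),\infty}(\rn)$, so $\sigma_j\to A(Dv)$ in $L^1_s$.

Likewise $Dv_j$ is bounded in $L^{\gamma,\infty}(\rn)$, where $\gamma=n(p-1)/(n-s)\in(1,n/s)$. Therefore $u_j\to u:=\Gamma*Dv$ in $L^1_\loc$, with a uniform bound in $L^{n\gamma/(n-s\gamma),\infty}$. The convergence thus holds in $L^1_s$, and $D^su=Dv$. So $u$ is a SOLA, and $|u|\le cI_s|Dv|$ gives the remaining estimate.
\end{proof}

\subsection{The case $s<s_*$}

\begin{proof}[Proof of Theorem~\ref{theo:main}\,(ii)]
Take $t\in(s,s_*)$. There is a very weak solution $v$ of \eqref{eq:hom}, with $\sigma=A(Dv)\in W^{t,1}_\loc$, which is not $p$-harmonic. Its gradient is not locally bounded. After a translation and a dilation, the domain contains $\overline{B_5}$ and $Dv\notin L^\infty(B_1)$.

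Let $\zeta\in C_c^\infty(B_4)$ equal $1$ on $B_3$, and set
\[
u_\varepsilon=(-\Delta)^{(1-s)/2}(\zeta v^\varepsilon),\qquad F_\varepsilon=\zeta\big(A(Dv^\varepsilon)-\sigma*\eta_\varepsilon\big).
\]
Then $D^su_\varepsilon=D(\zeta v^\varepsilon)$ is bounded and compactly supported. The fields $A(D^su_\varepsilon)$ are bounded in $L^1(\rn)$ uniformly in $\varepsilon$, and piecewise constant in $B_3$.

By Lemma~\ref{lem:interp} with $q=1$, we have $|F_\varepsilon|+\varepsilon|DF_\varepsilon|\lesssim\omega_S$ inside each simplex $S$. Adding the jumps across the faces and summing over $S$, we get
\[
\|F_\varepsilon\|_{L^1}+\varepsilon|DF_\varepsilon|(\rn)=O(\varepsilon^t).
\]
By interpolation,
\begin{equation}\label{vanish}
\|\dv^sF_\varepsilon\|_{L^1}\lesssim[F_\varepsilon]_{W^{s,1}(\rn)}\lesssim\|F_\varepsilon\|_{L^1}^{1-s}\,|DF_\varepsilon|(\rn)^s=O(\varepsilon^{t-s}).
\end{equation}

The field $Y_\varepsilon=A(D^su_\varepsilon)-F_\varepsilon$ is bounded in $L^1(\rn)$. In $B_3$ it equals $\sigma*\eta_\varepsilon$ and is divergence free. Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_{5/2}$. For $\varphi\in C_c^\infty(B_2)$,
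\[
\Big|\int Y_\varepsilon\cdot D^s\varphi\dd x\Big|=\Big|\int Y_\varepsilon\cdot D\big((1-\chi)I_{1-s}\varphi\big)\dd x\Big|\le C\|\varphi\|_{L^1},
\]
with $C$ independent of $\varepsilon$. Hence $u_\varepsilon$ is an admissible solution of \eqref{eq:main} in $B_2$, with datum $-\dv^sF_\varepsilon+f_\varepsilon$, where $\|f_\varepsilon\|_{L^\infty(B_2)}\le C$.

If \eqref{est:main} held with a fixed constant, then taking $R=1$ would give
\[
|Dv^\varepsilon|^{p-1}\le C+CI_s|\dv^sF_\varepsilon|\qquad\text{almost everywhere in }B_1.
\]
By \eqref{vanish}, the last term tends to zero in $L^1(B_1)$. Letting $\varepsilon\to0$ gives $Dv\in L^\infty(B_1)$, a contradiction.
\end{proof}

\subsection{Proof of Corollary~\ref{coro}}
Parts (i) and (ii) follow from \eqref{est:main} and the mapping properties of $I_s$ in Lorentz spaces. For (iii), rescale so that $B_1\Subset\Omega$, and let $F$ be the field of Lemma~\ref{lem:local}. By hypothesis, $I_s(\chi|\mu|)$ is bounded in $B_{1/4}$. For $x\in B_{1/4}$ and small $\rho$, Lemma~\ref{lem:kernel} gives
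\[
\mathcal P(x,\rho)\lesssim\cI_s^{|\mu|}(x,\sqrt\rho)+\sqrt\rho\,I_s(\chi|\mu|)(x)+\rho\tail(u;0,1).
\]
This tends to zero uniformly, while $\mathcal P(\cdot,1/4)$ is bounded in $B_{1/4}$. So the right-hand side of \eqref{sum}, with $R=1/4$ and centre $x$, tends to zero uniformly in $x\in B_{1/4}$ as $k\to\infty$. The continuous functions $x\mapsto(A(D^su))_{B_{r_k}(x)}$ therefore converge uniformly to $A(D^su)$. Since $A^{-1}$ is continuous, so is $D^su$. \qed

\end{document}
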